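# The missing α-cosine transform on real Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alesker, Gourevitch and Sahi described the α-cosine transform on a real Grassmannian of rank $r$ by differential operators and Radon transforms. They left the value $\alpha=-(r+1)$ as an open problem. We solve it in all dimensions, with explicit constants. For $n\ge 2r+2$ the missing transform is a differential operator composed with three Radon transforms. Both the number three and the bound on $n$ are optimal. A second formula, with a logarithmic weight, holds for every $n$ and extends their recursion to all of its exceptional values. We also treat the signed cosine transform and obtain Radon inversion formulas for odd $n$.

## 1. Introduction

### 1.1 Notation

Let $G_q$ be the Grassmannian of $q$-dimensional subspaces of Euclidean $\mathbb R^n$. Integrals over families of subspaces use invariant probability measures. The Radon transform $R_{q,p}:C^\infty(G_p)\to C^\infty(G_q)$ averages over incident subspaces, and $Jf(E)=f(E^\perp)$. We write $(s)_m=s(s+1)\cdots(s+m-1)$.

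For $\dim E\le\dim F$, let $\cos(E,F)$ be the factor by which the orthogonal projection $E\to F$ multiplies $(\dim E)$-dimensional volume. Fix $1\le r\le n/2$ and put $b=n-2r$. The α-cosine transform on $G_r$ is
$$T_\alpha f(F)=\int_{G_r}\cos(E,F)^\alpha f(E)\,dE .$$
The transform on $G_{n-r}$ is $JT_\alpha J$, so the condition $r\le n/2$ loses nothing.

The family $T_\alpha$ is meromorphic, and $S_\alpha$ denotes its leading Laurent coefficient at $\alpha$. Put
$$g(s)=\prod_{i=1}^r\Gamma\Big(\frac{s+i}2\Big),\qquad C_\alpha=\frac{g(0)}{g(n-r)\,g(\alpha)}\,T_\alpha .$$
The family $C_\alpha$ is entire and never zero (see §2). Thus $C_\alpha$ is a nonzero multiple of $S_\alpha$ for every $\alpha$.

Let $\mathsf X=(E_{ij}-E_{ji})_{i,j}$ be the matrix of standard generators of $\mathfrak o(n)$, with principal submatrices $\mathsf X_I$. Following [AGS], define invariant differential operators by $V_0=1$ and
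$$V_d=(-1)^d\sum_{|I|=2d}\operatorname{Pf}(\mathsf X_I)^2,\qquad 
P_\alpha=\sum_{d=0}^r\Big[\prod_{i=d+1}^r(i+\alpha+1)(i-\alpha-n-1)\Big]V_d. \tag{1.1}$$

### 1.2 Previous results

In this normalization, the main theorems of Alesker, Gourevitch and Sahi [AGS, Theorems 1.3 and 1.6] read
$$P_\alpha C_{\alpha+2}=(-2)^r(\alpha+2)_r\,C_\alpha, \tag{1.2}$$
$$g(n-r-j)\,C_{-j}=\mathcal R_j,\qquad\text{where }\ \mathcal R_j:=JR_{n-r,j}R_{j,r}\quad(0\le j\le r). \tag{1.3}$$
The recursion (1.2) says nothing about $C_\alpha$ when $\alpha=-2,\dots,-r-1$. Formula (1.3) covers all these values except $-r-1$, which [AGS] poses as an open problem. An infinite progression depends on that value, since (1.2) gives
$$C_{-r-1-2l}=\Big(\prod_{p=1}^l\frac{P_{-r-1-2p}}{2^r(2p)_r}\Big)C_{-r-1}\qquad(l\ge0). \tag{1.4}$$

Cross and Ólafsson [CO] also described the transforms at $\alpha=-1,\dots,-r$. Rubin [R3] obtained a recursion from the Cayley–Laplace operator and treated Grassmannians of different dimensions. He evaluated the transforms at the poles where the kernel is a positive measure, and noted that some nonlocal inversion problems remain open. For $r=1$, formulas with logarithmic kernels are known; see [R4].

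The local model of the problem consists of the distributions $|\det X|^\alpha$ and $\operatorname{sgn}(\det X)|\det X|^\alpha$ on $r\times r$ matrices. Muro [M] found their pole orders and the supports of their Laurent coefficients. Ournycheva and Rubin [OR, §3] remark that they could not find a simple explicit representation of the signed distribution at $\alpha=-1,\dots,-r$.

To my knowledge, the problem of [AGS] has remained open for $r\geq 2$.

### 1.3 New results

**Theorem A.** *If $n\ge2r+2$, then*
$$r!\,(b-1)_r\,g(b-1)\;C_{-r-1}=P_{-r-2}\circ J\,R_{n-r,r+1}\,R_{r+1,r+2}\,R_{r+2,r}.$$
*Here $P_{-r-2}=\sum_{d=0}^r(r-d)!\,(b-1)_{r-d}\,V_d$.*

To cover every $n$, we insert a logarithm into the double integral defining $\mathcal R_j$. For $0\le j\le r-1$ put
$$\mathcal L_jf(F)=\int_{A\in G_j,\ A\subset F^\perp}\ \int_{E\in G_r,\ E\supset A}f(E)\,\log\cos(E\cap A^\perp,F)\,dE\,dA .$$
For fixed $A$, the square of this cosine is a real-analytic function of $E$ that is not identically zero, so its logarithm is integrable. Hence $\mathcal L_j$ is convolution with a finite measure. It is $O(n)$-equivariant and acts continuously on $C^\infty(G_r)$.

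Put $c_j=(-1)^j\,j!\,(r-1-j)!$, which is the derivative of $(s)_r$ at $s=-j$. Put $P'_\alpha=dP_\alpha/d\alpha$.

**Theorem B.** *For all $n\ge2r$ and $0\le j\le r-1$,*
$$(-2)^r c_j\,g(n-r-j)\;C_{-j-2}=P_{-j-2}\,\mathcal L_j+P'_{-j-2}\,\mathcal R_j. \tag{1.5}$$
*In particular,*
$$2^r(r-1)!\,g(b+1)\;C_{-r-1}=-V_r\,\mathcal L_{r-1}+\sum_{d=0}^{r-1}(r-1-d)!\,(b)_{r-d}\,V_d\,\mathcal R_{r-1}. \tag{1.6}$$

The integrals in (1.6) run over those $E$ for which at least $r-1$ principal angles with $F$ are right angles. The weight in $\mathcal L_{r-1}$ is the logarithm of the cosine of the remaining angle. For $n=2r$ the sum vanishes, so $S_{-r-1}$ is proportional to $V_r\mathcal L_{r-1}$.

Call a *word* any operator on $C^\infty(G_r)$ obtained by composing Radon transforms, maps $J$, and $O(n)$-invariant differential operators on arbitrary Grassmannians $G_q$. Its *length* is the number of Radon transforms used.

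**Theorem C.** *Let $\alpha=-r-1-2l$ with $l\ge0$ an integer.*

1. *$S_\alpha$ is never a linear combination of words of length at most two.*
2. *If $n=2r$ or $n=2r+1$, then $S_\alpha$ is not a linear combination of words of any length.*

Theorem B rests on an identity for the local model. On real $r\times r$ matrices put
$$Z^+_\alpha=\frac{|\det X|^\alpha}{g(\alpha)},\qquad Z^-_\alpha=\frac{\operatorname{sgn}(\det X)|\det X|^\alpha}{g(\alpha+1)},\qquad \Omega=\det\Big(\frac{\partial}{\partial X_{ij}}\Big).$$
Both families of distributions are entire. For $0\le j\le r$, $Z^+_{-j}$ is a positive measure carried by the matrices of rank $r-j$. Let $\sigma_d(X)$ be the sum of the squares of the $d\times d$ minors of $X$, and let $\ell_j=\frac12\log\sigma_{r-j}$.

**Theorem D.** *For $0\le j\le r-1$,*
$$\Omega\big(\ell_jZ^+_{-j}\big)=c_j\,Z^-_{-j-1},\qquad \Omega^2\big(\ell_jZ^+_{-j}\big)=2^rc_j\,Z^+_{-j-2}.$$

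The first identity represents all $r$ signed distributions discussed in [OR]. Section 8 gives inversion formulas and a metric-free description of the signed and unsigned transforms for every $\alpha$.

The passage to matrix space and the use of the Cayley–Laplace operator follow Rubin [R2, R3]. The detour through $G_{r+2}$ in Theorem A exploits the locality of Radon inversion when the dimensions differ by an even number [G].

## 2. Quoted facts

Let $M_{q,p}$ be the space of real $q\times p$ matrices and $M^\circ_{q,p}$ the subset of rank $p$. Write $|x|=\det(x^Tx)^{1/2}$, and let $[x]$ be the column span of $x$.

**(F1) Harmonic analysis** [AGS, §6 and Appendix]. The space $L^2(G_q)$ is a multiplicity-free sum of irreducible $O(n)$-modules of highest weight $2k$. Here $k$ runs over partitions with at most $\min(q,n-q)$ parts. An $O(n)$-invariant differential operator acts on these modules by a polynomial in the numbers $(2k_i+n/2-i)^2$.

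We write $\mathcal H_k$ for the module in $L^2(G_r)$. Continuous equivariant operators on $C^\infty(G_r)$ act by scalars on the $\mathcal H_k$, are determined by these scalars, and commute.

**(F2) Spectra.** The family $C_\alpha$ is entire [R2]. By [Z, OP], it acts on $\mathcal H_k$ by
$$\lambda_\alpha(k)=(-1)^{|k|}\prod_{i=1}^r\frac{\big(\frac{1-i-\alpha}2\big)_{k_i}}{\Gamma\big(k_i+\frac{n+1-i+\alpha}2\big)},\qquad |k|=\sum_i k_i .$$
The operator $P_\alpha$ is $(-4)^r\hat{\mathcal D}_{\alpha/2}$ in the notation of [AGS, §6]. It acts on $\mathcal H_k$ by
$$p_\alpha(k)=\prod_{i=1}^r(2k_i-i-\alpha-1)(2k_i+n-i+\alpha+1).$$

These formulas give (1.2). They also give $C_\alpha1=1/g(\alpha+n-r)$, which fixes the constant in (1.3). To see that $C_\alpha\neq0$, take $k=0$ if $\operatorname{Re}\alpha\ge-r$, and take all $k_i$ large otherwise. We will often use
$$g(s+2)=2^{-r}(s+1)_r\,g(s). \tag{2.1}$$

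**(F3) Zeta distributions** ([R1, §4]; see also [R3, §2.2]). For $q\ge r$, the function $|X|^\alpha/g(\alpha+q-r)$ extends to an entire family of tempered distributions on $M_{q,r}$. At $\alpha=-q$ it is a positive multiple of the delta function at $0$. For $0\le j\le r$, $Z^+_{-j}$ is a positive multiple of the measure $\mu_j$ defined by
$$\langle\mu_j,\phi\rangle=\int_{O(r)}\int_{M_{r,r-j}}\phi\big((W,0)h\big)\,dW\,dh .$$

**(F4) The Blaschke–Petkantschin formula** [SW, Theorem 7.2.1]. If $B$ is a Euclidean space of dimension $q\ge p$, there is a constant $\beta_{q,p}>0$ such that
$$\int_{B^p}\varphi(x)\,dx=\beta_{q,p}\int_{E\subset B,\ \dim E=p}\ \int_{E^p}\varphi(x)|x|^{q-p}\,dx\,dE .$$

**(F5) Gaussian matrices.** Let $W\in M_{q,p}$, $q\ge p$, have independent standard normal entries. The lengths $t_1,\dots,t_p$ produced by Gram–Schmidt orthogonalization of its columns are independent, and $t_i$ has the $\chi_{q-i+1}$ distribution. Moreover $|W|=t_1\cdots t_p$, and $[W]$ is uniformly distributed and independent of $|W|$.

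## 3. Proof of Theorem D

Fix $0\le j\le r-1$ and put $d=r-j\ge1$. Let $\gamma(X)=\exp(-\frac12\operatorname{tr}X^TX)$.

**Lemma 3.1.** *If $\theta$ is a bounded Borel function on matrices of rank $d$ that depends only on the row space, then $\Omega(\theta\mu_j)=0$.*

*Proof.* Fix $h\in O(r)$. The function $\theta((W,0)h)$ is constant for almost every $W$. Also $(\Omega\phi)(Xh)=\det h\cdot\Omega[\phi(Xh)]$. Every monomial of $\Omega$ contains a derivative in an entry of the first column, which is an entry of $W$. So the integral of $(\Omega\phi)((W,0)h)$ over $W$ vanishes. ∎

Cayley's identity $\Omega(\det X)^s=(s)_r(\det X)^{s-1}$ and (2.1) give, for large $\operatorname{Re}\alpha$,
$$\Omega Z^+_{\alpha+1}=(\alpha+1)_rZ^-_\alpha,\qquad \Omega Z^-_{\alpha+1}=2^rZ^+_\alpha,\qquad \det X\cdot Z^-_\alpha=Z^+_{\alpha+1}. \tag{3.1}$$
By Lemma 3.1 with $\theta=1$, the family $\Omega Z^+_{\alpha+1}$ vanishes at each of the simple zeros of $(\alpha+1)_r$. Hence $Z_\alpha^-$ is entire, and (3.1) holds for all $\alpha$.

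**Lemma 3.2.** *Suppose a tempered distribution $\Psi$ on $M_{r,r}$ satisfies*
$$\Psi(hXa)=\det h\cdot\operatorname{sgn}(\det a)\,|\det a|^\alpha\,\Psi(X)\qquad(h\in O(r),\ a\in GL_r). \tag{3.2}$$
*If $\langle\Psi,\det X\cdot\gamma\rangle=0$, then $\Psi=0$.*

*Proof.* By covariance under $GL_r$, $\Psi$ annihilates $\det X\exp(-\frac12\operatorname{tr}(sX^TX))$ for every positive definite $s$. Differentiating at $s=I$ shows that it annihilates $\det X\cdot p(X^TX)\gamma$ for every polynomial $p$.

By the first fundamental theorem for $SO(r)$, every polynomial $Q$ with $Q(hX)=\det h\cdot Q(X)$ has the form $\det X\cdot p(X^TX)$. Averaging over $O(r)$ against $\det h$ therefore shows that $\Psi$ annihilates every polynomial multiple of $\gamma$. These functions are dense in the Schwartz space. ∎

*Proof of Theorem D.* Since $\ell_j((W,0)h)=\log|W|$, the product $\Phi=\ell_jZ^+_{-j}$ is a tempered measure. It is invariant under $X\mapsto hX$ for $h\in O(r)$.

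*Covariance.* If $X$ has rank $d$, then $\bigwedge^dX=\xi\eta^T$, where $\eta$ is a unit Plücker vector of the row space. Thus, for $a\in GL_r$, the difference
$$\theta_a(X)=\ell_j(Xa)-\ell_j(X)=\log\big\|(\textstyle\bigwedge^da)^T\eta\big\|$$
is bounded and depends only on the row space. We have
$$\Phi(Xa)=|\det a|^{-j}\big(\Phi+\theta_aZ^+_{-j}\big).$$
Applying $\Omega$ and Lemma 3.1 gives $\det a\cdot(\Omega\Phi)(Xa)=|\det a|^{-j}\,\Omega\Phi$. So $\Omega\Phi$ satisfies (3.2) with $\alpha=-j-1$, as does $Z^-_{-j-1}$.

Since $\Omega\gamma=(-1)^r\det X\cdot\gamma$, we have $\langle\Omega\Phi,\det X\cdot\gamma\rangle=\langle\Phi,\Omega^2\gamma\rangle$. By Lemma 3.2 and the last identity of (3.1), the first assertion of the theorem reduces to
$$\langle\ell_j\mu_j,\Omega^2\gamma\rangle=c_j\langle\mu_j,\gamma\rangle. \tag{3.3}$$

*The constant.* Let $Y$ be a standard Gaussian $r\times r$ matrix. The usual integral formula for Hermite polynomials gives $\Omega^2\gamma=\gamma\cdot\mathbb E\det(X+\mathrm iY)^2$. Distinct minors of $Y$ are orthogonal in $L^2$, and a minor of size $m$ has second moment $m!$. Expanding the determinant in minors gives
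$$\Omega^2\gamma=\gamma\sum_{m=0}^r(-1)^{r-m}(r-m)!\,\sigma_m(X).$$

Let $W$ be a standard Gaussian $r\times d$ matrix, and write $u^{\underline m}=u(u-1)\cdots(u-m+1)$. The function $\sigma_m(W)$ is the sum of the Gram determinants of the $m$-element sets of columns. For the first $m$ columns this determinant is $t_1^2\cdots t_m^2$. By symmetry and (F5), for $s$ near $0$,
$$\mathbb E\big[|W|^s\sigma_m(W)\big]=\binom dm(s+r)^{\underline m}\;\mathbb E|W|^s .$$
Also $(-1)^{r-m}(r-m)!=(-1)^jj!\,(-j-1)^{\underline{d-m}}$ for $m\le d$. Vandermonde's identity now gives
$$\frac{\langle e^{s\ell_j}\mu_j,\Omega^2\gamma\rangle}{\langle\mu_j,\gamma\rangle}
=(-1)^jj!\;\mathbb E|W|^s\sum_{m=0}^d\binom dm(s+r)^{\underline m}(-j-1)^{\underline{d-m}}
=(-1)^jj!\,(s)_d\;\mathbb E|W|^s .$$
Its derivative at $s=0$ is $(-1)^jj!\,(d-1)!=c_j$. This proves (3.3) and the first assertion. The second follows from (3.1). ∎

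## 4. From matrices to Grassmannians

Let $\mathcal D=C_c^\infty(M^\circ_{n,r})$. Define $\pi_\alpha:\mathcal D\to C^\infty(G_r)$ by
$$\pi_\alpha\varphi(E)=\beta_{n,r}\int_{E^r}\varphi(x)|x|^{\alpha+n-r}\,dx .$$
This family is entire, and each $\pi_\alpha$ is onto. Indeed, let $\chi\ge0$ be a nonzero bump function on positive definite matrices. Then $\pi_\alpha$ sends $f([x])\chi(x^Tx)|x|^{-\alpha}$ to a positive multiple of $f$.

For $y\in M^\circ_{n,q}$, define $y_*\varphi\in C_c^\infty(M_{q,r})$ as the density of the image of $\varphi\,dx$ under $x\mapsto y^Tx$.

Let $y\in M_{n,r}$ have orthonormal columns. Then $|\det y^Tx|=|x|\cos([x],[y])$. By (F4) and analytic continuation, for all $\alpha$,
$$(C_\alpha\pi_\alpha\varphi)([y])=\kappa\,\langle Z^+_\alpha,y_*\varphi\rangle,\qquad \kappa=\frac{g(0)}{g(n-r)}. \tag{4.1}$$

Let $\Delta=\det(\partial_x^T\partial_x)$ be the Cayley–Laplace operator on $M_{n,r}$.

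**Lemma 4.1.** *If $y\in M_{n,r}$ has orthonormal columns, then $y_*\Delta=\Omega^2y_*$. Moreover, for every $\alpha$,*
$$\pi_{\alpha+2}\,\Delta=(-1)^rP_\alpha\,\pi_\alpha .$$

*Proof.* By $O(n)$-invariance we may take $y$ to consist of the first $r$ coordinate vectors. Then $y_*$ integrates out the last $n-r$ rows. By Cauchy–Binet, $\Delta$ is the sum of the squares of the $r\times r$ minors of $\partial_x$. Only the top minor survives the integration, which proves the first assertion.

By (3.1), $\Omega^2Z^+_{\alpha+2}=2^r(\alpha+2)_rZ^+_\alpha$. Hence (4.1) and (1.2) give
$$C_{\alpha+2}\pi_{\alpha+2}\Delta\varphi=2^r(\alpha+2)_rC_\alpha\pi_\alpha\varphi=(-1)^rC_{\alpha+2}P_\alpha\pi_\alpha\varphi .$$
For $\alpha\notin\mathbb Z$, the operator $C_{\alpha+2}$ is injective by (F2) and can be cancelled. The remaining values follow by continuity. ∎

## 5. Proof of Theorem B

Fix $0\le j\le r-1$ and put $g_j=g(n-r-j)$.

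**Lemma 5.1.** *For each $\psi\in\mathcal D$ there is $w\in C^\infty(G_j)$ such that, for every $F\in G_r$ with orthonormal basis $y$,*
$$\kappa g_j\,\langle\ell_jZ^+_{-j},y_*\psi\rangle=(\mathcal L_j\pi_{-j}\psi)(F)+(JR_{n-r,j}w)(F).$$

*Proof.* Averaging $\psi$ over the right action of $O(r)$ changes neither the left side nor $\pi_{-j}\psi$. So assume that $\psi$ is right $O(r)$-invariant.

Write $x=(v,a)$ with $v\in M_{n,r-j}$ and $a\in M_{n,j}$. By (F3), for $u=1$ and for $u=\ell_j$,
$$\kappa g_j\,\langle uZ^+_{-j},y_*\psi\rangle=\int u(y^Tx)\,\psi(x)\,d\nu_F(x). \tag{5.1}$$
Here $\nu_F$ is Lebesgue measure on $M_{n,r-j}\times(F^\perp)^j$, multiplied by a constant depending only on $n,r,j$.

Take $u=1$ and replace $\psi$ by $\eta([x])\psi(x)$, with $\eta\in C^\infty(G_r)$. By (4.1) and (1.3),
$$\int\eta([x])\,\psi(x)\,d\nu_F(x)=\mathcal R_j(\eta\cdot\pi_{-j}\psi)(F). \tag{5.2}$$
This is an equality of finite measures on $G_r$. It therefore holds for every Borel function $\eta$ for which both integrals converge absolutely.

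Now let $\eta(E)=\ell_j(y^Te)$, where $e$ is any orthonormal basis of $E$. If $A\in G_j$ lies in $E\cap F^\perp$, a basis adapted to $A$ shows that
$$\eta(E)=\log\cos(E\cap A^\perp,F).$$
So the right side of (5.2) is $(\mathcal L_j\pi_{-j}\psi)(F)$.

Suppose $x=(v,a)$ has rank $r$ and $[a]\subset F^\perp$. Let $v'$ be the projection of $v$ onto $[a]^\perp$. Then $y^Tv=y^Tv'$, $[v']=[x]\cap[a]^\perp$ and $|v'|=|x|/|a|$. Hence
$$\ell_j(y^Tx)=\log|y^Tv'|=\eta([x])+\log\frac{|x|}{|a|}.$$
The last term is smooth and bounded on the support of $\psi$. In particular $\eta([x])$ is integrable against $|\psi|\nu_F$, so (5.2) applies.

The contribution of the last term to (5.1) is $\int_{(F^\perp)^j}\Theta(a)\,da$, where
$$\Theta(a)=\mathrm{const}\cdot\int\psi(v,a)\log\frac{|(v,a)|}{|a|}\,dv .$$
The function $\Theta$ belongs to $C_c^\infty(M^\circ_{n,j})$ and does not depend on $F$. By (F4), its integral equals $(R_{n-r,j}w)(F^\perp)$, where
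$$w(A)=\beta_{n-r,j}\int_{A^j}\Theta(a)|a|^{n-r-j}\,da .$$
When $j=0$, we read $|a|=1$, and this contribution is a constant. ∎

It suffices to verify (1.5) on each $\mathcal H_k$.

*Case $k_{j+1}>0$.* Given $f\in\mathcal H_k$, choose $\varphi\in\mathcal D$ with $\pi_{-j-2}\varphi=f$. Apply Lemma 5.1 to $\psi=\Delta\varphi$. Lemma 4.1, Theorem D and (4.1) turn it into
$$2^rc_jg_j\,C_{-j-2}f=(-1)^r\mathcal L_jP_{-j-2}f+JR_{n-r,j}w .$$
By (F1), the module $\mathcal H_k$ does not occur in $L^2(G_j)$. So the last term is orthogonal to $\mathcal H_k$. The other two terms lie in $\mathcal H_k$, so the last term is zero. For the same reason $\mathcal R_jf=0$. This gives (1.5).

*Case $k_{j+1}=0$.* The product $p_{-j-2}(k)$ contains the factor $2k_{j+1}$, so it vanishes. Differentiate
$$p_\alpha(k)\lambda_{\alpha+2}(k)=(-2)^r(\alpha+2)_r\lambda_\alpha(k)$$
at $\alpha=-j-2$ to get
$$p'_{-j-2}(k)\lambda_{-j}(k)=(-2)^rc_j\lambda_{-j-2}(k).$$
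By (1.3), this is (1.5) on $\mathcal H_k$.

Finally, at $\alpha=-r-1$ the factor with $i=r$ in (1.1) vanishes and has derivative $-b$. Therefore
$$P_{-r-1}=V_r,\qquad P'_{-r-1}=-\sum_{d=0}^{r-1}(r-1-d)!\,(b)_{r-d}\,V_d .$$
Taking $j=r-1$ in (1.5) gives (1.6). ∎

## 6. Proof of Theorem A

We use the elementary relations
$$JR_{q,p}=R_{n-q,n-p}J,\qquad R_{s,q}R_{q,p}=R_{s,p}\quad\text{if }p\le q\le s. \tag{6.1}$$
For $r\le q\le n-r$ put $U_q=g(n-r-q)\,C_{-q}$. By (F2), it acts on $\mathcal H_k$ by
$$(-1)^{|k|}\prod_{i=1}^r\frac{\big(\frac{q+1-i}2\big)_{k_i}}{\big(\frac{n-q+1-i}2\big)_{k_i}}. \tag{6.2}$$
In particular $U_q1=1$ and $U_qU_{n-q}=1$.

Part (a) of the next lemma is a form of Rubin's description of the Funk transform by analytic continuation [R2]. We include a proof.

**Lemma 6.1.** *For $r\le p\le q\le n-r$:*

(a) $R_{q,r}U_q=JR_{n-q,r}$.

(b) $R_{p,q}R_{q,r}U_q=R_{p,r}U_p$.

*Proof.* (a) Let $W$ be a standard Gaussian $q\times r$ matrix. By (F5),
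$$\mathbb E|W|^\alpha=2^{r\alpha/2}\,\frac{g(\alpha+q-r)}{g(q-r)} .$$
For a fixed $r$-plane $E\subset\mathbb R^q$, the product $|W|\cos([W],E)$ is the absolute determinant of a standard Gaussian $r\times r$ matrix. By independence, the average of $\cos(F,E)^\alpha$ over $r$-planes $F\subset\mathbb R^q$ is
$$\frac{g(\alpha)\,g(q-r)}{g(0)\,g(\alpha+q-r)}\qquad(\operatorname{Re}\alpha>0).$$

Let $B\in G_q$ have orthonormal basis $y$. Projection onto a subspace $F\subset B$ factors through projection onto $B$. So the average of $(|x|\cos([x],F))^\alpha$ over $F\subset B$ is $|y^Tx|^\alpha$ times the last displayed quantity. Averaging (4.1) gives
$$(R_{q,r}C_\alpha\pi_\alpha\varphi)(B)=\frac{g(q-r)}{g(n-r)}\Big\langle\frac{|X|^\alpha}{g(\alpha+q-r)},\,y_*\varphi\Big\rangle .$$
Continue to $\alpha=-q$. By (F3), the right side becomes a constant multiple of
$$(y_*\varphi)(0)=\int_{(B^\perp)^r}\varphi(x)\,dx .$$
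By (F4), this is a constant multiple of $(R_{n-q,r}\pi_{-q}\varphi)(B^\perp)$. Since $\pi_{-q}$ is onto, the two operators in (a) are proportional. Both send $1$ to $1$, so they are equal.

(b) By (a) and (6.1),
$$R_{p,q}R_{q,r}U_q=R_{p,q}JR_{n-q,r}=JR_{n-p,n-q}R_{n-q,r}=JR_{n-p,r}=R_{p,r}U_p.\qquad∎$$

Now assume $n\ge2r+2$ and put $K=JR_{n-r,r+1}R_{r+1,r+2}R_{r+2,r}$. Lemma 6.1 and (6.1) give
$$KU_{r+2}=JR_{n-r,r+1}R_{r+1,r}U_{r+1}=JR_{n-r,r}U_{r+1}=U_rU_{r+1}.$$
Equation (1.2) at $\alpha=-r-2$ and (2.1) give
$$P_{-r-2}U_r=2^rr!\,\frac{g(b)}{g(b-2)}\,U_{r+2}=r!\,(b-1)_r\,U_{r+2}.$$
Combining these identities and cancelling the invertible operator $U_{r+2}$, we get
$$P_{-r-2}K=r!\,(b-1)_r\,U_{r+1}=r!\,(b-1)_r\,g(b-1)\,C_{-r-1}.$$
The stated expression for $P_{-r-2}$ is (1.1) at $\alpha=-r-2$. ∎

## 7. Proof of Theorem C

Put $m=-\alpha=r+1+2l$. We test on $\mathcal H_k$ with $k=(t,m,\dots,m)$, where $k$ has $r$ parts and $t\ge m$ is a variable integer. Put
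$$z=2t+\frac n2-1,\qquad H_q(t)=\frac{\Gamma(t+q/2)}{\Gamma(t+(n-q)/2)} .$$
By (F2) and (6.2), $C_{-m}$ and $U_q$ act by $(-1)^tH_m(t)$ and $(-1)^tH_q(t)$ respectively, up to nonzero factors independent of $t$.

*Eigenvalues of words.* By (F1), a word passing through $G_q$ with $q\notin[r,n-r]$ annihilates $\mathcal H_k$. We discard such words.

Conjugation by $J$ preserves the class of Radon transforms and the class of invariant differential operators. So, without changing its length, each remaining word can be written as $Q$ or $JQ$, where $Q$ contains no $J$. The composition $Q$ starts at $G_r$. It ends at $G_r$ in the first case and at $G_{n-r}$ in the second.

Call a factor $R_{p,p'}$ with $p<p'$ a *descent*. Suppose $Q$ ends at $G_q$. Induction on the number of factors gives
$$Qf=\rho_Q(t)\,R_{q,r}f\quad(f\in\mathcal H_k),\qquad 
\rho_Q=(\text{polynomial in }z^2)\cdot\prod_{\text{descents }R_{p,p'}}\frac{H_p}{H_{p'}} .$$
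In the induction, ascending Radon transforms are handled by (6.1), descents by Lemma 6.1(b), and differential operators by (F1).

Suppose that $C_{-m}$ is a linear combination of words. Since $JR_{n-r,r}=U_r$, we obtain
$$(-1)^tH_m(t)=\Sigma_0(t)+(-1)^tH_r(t)\Sigma_1(t)\qquad(t=m,m+1,\dots).$$
Here $\Sigma_0$ and $\Sigma_1$ are linear combinations of functions $\rho_Q$. The sum $\Sigma_1$ involves only compositions $Q$ that end at $G_{n-r}$.

All these functions of $t$ are meromorphic on $\mathbb C$. By Stirling's formula they are holomorphic and polynomially bounded in a right half-plane. By Carlson's theorem, such a function is zero if it vanishes on an infinite arithmetic progression of positive integers. Treating even and odd $t$ separately gives $\Sigma_0\pm(H_r\Sigma_1-H_m)\equiv0$. Hence
$$\Sigma_1=H_m/H_r\quad\text{on }\mathbb C. \tag{7.1}$$

*Part 1, and Part 2 for $n=2r$.* A path from $r$ to $n-r$ inside $[r,n-r]$ has no descent if it has at most two steps, or if $n=2r$. In these cases $\Sigma_1$ is a polynomial in $z^2$. But $H_m/H_r\sim t^{2l+1}$ as $t\to+\infty$, and this exponent is odd. This contradicts (7.1).

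*Part 2 for $n=2r+1$.* The only possible descent is $R_{r,r+1}$, which contributes $H_r/H_{r+1}=H_r^2$. Thus $\Sigma_1$ is a polynomial in $z^2$ and $H_r^2$.

At $t_0=-(r+1)/2$, the function
$$H_r(t)=\frac{\Gamma(t+r/2)}{\Gamma(t+(r+1)/2)}$$
is holomorphic and vanishes. So $\Sigma_1$ is holomorphic at $t_0$. On the other hand,
$$H_m(t_0+\varepsilon)=\frac{\Gamma(l+\varepsilon)}{\Gamma(-l-\frac12+\varepsilon)}$$
does not tend to $0$ as $\varepsilon\to0$. Therefore $H_m/H_r$ has a pole at $t_0$, again contradicting (7.1). ∎

## 8. Consequences

### 8.1 Radon inversion for odd $n$

**Corollary 8.1.** *Let $n=2r+2l+1$. The Funk–Radon transform $JR_{n-r,r}$ has inverse*
$$(JR_{n-r,r})^{-1}=g(0)\Big(\prod_{p=1}^l\frac{P_{-r-1-2p}}{2^r(2p)_r}\Big)C_{-r-1},$$
*with $C_{-r-1}$ given by (1.6). If $l\ge1$, this inverse is a word of length three. If $l=0$, it is not a linear combination of words.*

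*Proof.* We have $JR_{n-r,r}=U_r$ and $U_r^{-1}=U_{n-r}=g(0)C_{-r-1-2l}$. Now apply (1.4) and Theorems A, B and C. ∎

For $n=3$ and $r=1$ this is $\Delta_{S^2}\mathcal L_0+\mathcal R_0$, the known logarithmic inverse of the Funk transform. Nonlocal inversion formulas of other kinds, using the kappa operator or Gårding–Gindikin fractional integrals, appear in [GGR] and [GR].

### 8.2 A metric-free description for both parities

The signed cosine transform acts on functions of orthonormal $r$-frames satisfying $f(eh)=\det h\cdot f(e)$ for $h\in O(r)$. It is
$$T^-_\alpha f(y)=\int\operatorname{sgn}(\det y^Te)\,|\det y^Te|^\alpha f(e)\,de .$$
Put
$$\pi^-_\alpha\varphi(e)=\beta_{n,r}\int_{M_{r,r}}\varphi(ea)\operatorname{sgn}(\det a)\,|\det a|^{\alpha+n-r}\,da .$$
As in §4, $\pi_\alpha^-$ is onto: use $f(x(x^Tx)^{-1/2})$ in place of $f([x])$. The proof of (4.1) gives
$$\frac{(T^-_\alpha\pi^-_\alpha\varphi)(y)}{g(\alpha+1)}=\langle Z^-_\alpha,y_*\varphi\rangle. \tag{8.1}$$

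**Corollary 8.2.** *For every $\alpha\in\mathbb C$ and either sign, there are a constant $c\ne0$, an integer $p\ge0$ and a measure $\nu$ such that*
$$\langle Z_\alpha^\pm,y_*\varphi\rangle=c\int_{M_{r,r}}\Omega^p(y_*\varphi)\,d\nu .$$
*Here $\nu$ is a continuous function $Z^\pm_\beta$ with $\operatorname{Re}\beta>0$, or one of the measures $\mu_j$, or one of the measures $\ell_j\mu_j$. For $Z^+_{-r-1}$ one takes $p=2$ and $\nu=\log\|X\|\cdot\mu_{r-1}$, where $\|X\|$ is the Hilbert–Schmidt norm.*

*Proof.* If $\alpha$ is not a negative integer, iterate the first two identities of (3.1) until the parameter has positive real part. All the constants that occur are nonzero.

For $\alpha=-1,\dots,-r$, use (F3) for $Z^+_\alpha$ and Theorem D for $Z^-_\alpha$.

For integers $\alpha\le-r-1$ we have $(\alpha+1)_r\ne0$. So (3.1) reduces $Z_\alpha^\pm$ to $Z^+_{-r}$ or $Z^-_{-r}$. ∎

This description uses no Euclidean structure on $\mathbb R^n$. Regard $\varphi\,dx$ as a measure on frames and $y^T$ as a surjection $\mathbb R^n\to\mathbb R^r$. Then $y_*\varphi$ is unchanged when $GL_n(\mathbb R)$ acts on both. So the formula makes the $GL_n(\mathbb R)$-equivariance of $S_{-(r+1)}$ visible.
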